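\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\title{A short proof of the effective Faltings--Elkies bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We deduce the Faltings--Elkies bound for the Arakelov--Green function from one application of Stokes' theorem to an explicit smooth function. The estimate implies the effective version due to Wilms. Its leading term is $\frac14 n\log n$, and it needs no lower bound for the canonical form in local coordinates.
\end{abstract}
\maketitle

\section{Introduction}
In Arakelov's intersection theory on arithmetic surfaces \cite{Ara74}, an infinite place contributes through the Arakelov--Green function $G(\cdot,\cdot)$ of a compact Riemann surface. To prove the inequality $\omega^2\ge 0$ for the relative dualizing sheaf, Faltings \cite{Fal84} showed that the sum of $g(\cdot,\cdot)=\log G(\cdot,\cdot)$ over all pairs among $n$ points is at most $o(n^2)$. Elkies \cite[VI, \S5]{Lan88} sharpened this to $O(n\log n)$. Both arguments use the heat kernel. Explicit constants were found by Baker and Petsche \cite{BP05} in genus one and by Wilms \cite{Wil23} in every genus. Wilms' proof goes through the Faltings metric on the determinant of cohomology, an identity of Fay type and an upper bound for the $\theta$-function. In this note we obtain a stronger estimate directly from the equations defining $G$.

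Let $X$ be a compact and connected Riemann surface of genus $g\ge1$. We denote by $\mu$ its canonical $(1,1)$-form and by $H(X)$ the mean value of $\log\|\theta\|$ on its Jacobian. Both are recalled in Section \ref{sec_invariants}. We put $\mathbb{D}_r=\{z\in\mathbb{C}\mid |z|<r\}$.

\begin{Thm}\label{thm_main}
Let $r_2>r_1>0$ and $r=r_2-r_1$. Let $\{z_\alpha\colon U_\alpha\to\mathbb{C}\}_\alpha$ be local coordinates on $X$ with $z_\alpha(U_\alpha)=\mathbb{D}_{r_2}$, such that the sets $z_\alpha^{-1}(\mathbb{D}_{r_1})$ cover $X$. Put
$$C_0=\sup_{\alpha}\sup_{P,Q\in U_\alpha,\,P\neq Q}\bigl|\log|z_\alpha(P)-z_\alpha(Q)|-g(P,Q)\bigr|,$$
and let $C_1>0$ satisfy $\mu\le C_1\,i\,dz_\alpha d\overline{z}_\alpha$ on each $U_\alpha$. Then for all $n\ge1$ and all pairwise different $x_1,\dots,x_n\in X$ we have
$$\sum_{j<k}g(x_j,x_k)\le\frac n4\Bigl(\log n+1+\log\pi+2C_0+\log\max\{2\pi C_1,r^{-2}\}\Bigr).$$
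\end{Thm}

Comparing term by term, we recover the main theorem of Wilms \cite[Theorem 1.1]{Wil23}. His additional hypothesis $C_2\le e^{4C_0}/(2\pi)$ is not needed.

\begin{Cor}\label{cor_wilms}
In Theorem \ref{thm_main}, assume further that $r\le1$ and that $C_2>0$ satisfies $\mu\ge C_2\,i\,dz_\alpha d\overline{z}_\alpha$ on each $U_\alpha$. Then
\begin{align*}
&\sum_{j<k}g(x_j,x_k)\\
&\le n\left(\left(\frac{C_1e^{4C_0}}{2C_2}+1\right)(\log n+1)+\tfrac32g\log g+3-\tfrac{g+1}{g}H(X)+C_0-\log r\right).
\end{align*}
\end{Cor}

The proof studies the smooth function
$$u=\tfrac14\sum_{j=1}^n\log\bigl(G(x_j,\cdot)^4+\epsilon^2\bigr).$$
It lies above $\sum_j g(x_j,\cdot)$ and satisfies $dd^cu\ge-n\mu$. By Stokes' theorem, these two properties force $\sum_j u(x_j)\le 2n\int_Xu\,\mu$. The left-hand side contains the sum we want to bound. The right-hand side depends only on the volumes of the sublevel sets of $G$, and coordinates are used only to estimate these volumes.

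The general plan, to regularize and then use the sign of an energy, is classical. Apart from the work of Faltings and Elkies, the closest earlier argument is the smearing of point charges, which goes back to Onsager \cite{Ons39} and Lieb--Narnhofer \cite{LN75}. It was used on $\mathbb{P}^1$ by Favre and Rivera-Letelier \cite{FRL06} and on harmonic manifolds by Beltr\'an, de la Torre and Lizarte \cite[Theorem 3.1]{BTL22}. See also Wu \cite{Wu26} for compact Riemann surfaces, with unspecified constants. In the smearing argument each point is replaced by a measure on a small circle or ball. One then needs the sign of the energy for such non-smooth measures, a mean value inequality in each variable for their mutual energies, and a separate estimate for their self-energies. Here the one-line computation in Lemma \ref{lem_majorant} takes the place of these three steps, and a single integral over $X$ remains to be estimated.

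Three further ingredients are borrowed. Modifying the potential instead of the charge is the point of view of the truncation method for Coulomb and Riesz gases in Euclidean space, see Petrache--Serfaty \cite{PS17}. Adding a constant under the logarithm is a standard regularization in complex geometry. The use of the minimum principle in Lemma \ref{lem_volume} follows \cite[Section 4]{Wil23}. We do not rely on any result from these papers.

The constant $C_0$ can be controlled by a theorem of Merkl \cite{Mer11}, made explicit by Bruin \cite[Theorem 3.1.2]{Jav14}. Wilms points out that, for an application to modular curves, a bound for $C_2^{-1}$ is still required. This constant does not occur in Theorem \ref{thm_main}.

\subsection*{Outline}
Section \ref{sec_invariants} fixes the notation and checks that $H(X)$ is negative. In Section \ref{sec_majorants} we prove a coordinate-free form of the bound. Theorem \ref{thm_main} and Corollary \ref{cor_wilms} are deduced from it in Section \ref{sec_bound}.

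\section{Invariants of Riemann surfaces}\label{sec_invariants}
This section collects the standard definitions, for which see \cite{Ara74,Fal84,Lan88}. Write the Jacobian of $X$ as $J=\mathbb{C}^g/(\mathbb{Z}^g+\Omega\mathbb{Z}^g)$, where $\Omega$ is symmetric and $Y=\operatorname{Im}\Omega$ is positive definite. Let $\nu=\frac i2\sum_{j,k}(Y^{-1})_{jk}\,dZ_j\wedge d\overline{Z}_k$, so that $\nu^g/g!$ is the Haar probability measure of $J$. The canonical form of $X$ is $\mu=\frac1gI^*\nu$, where $I\colon X\to J$ is an Abel--Jacobi map. It is smooth and strictly positive of total mass $1$, and we also regard it as a measure.

We put $dd^c=\frac i\pi\partial\overline\partial$. In a local coordinate $z$ this means $dd^cf=\frac1{4\pi}\Delta f\cdot i\,dz\,d\overline z$, with $\Delta$ the Euclidean Laplacian. Note that $\int_{\mathbb{D}_\rho}i\,dz\,d\overline z=2\pi\rho^2$.

The Arakelov--Green function $G\colon X^2\to\mathbb{R}_{\ge0}$ is symmetric, it vanishes exactly on the diagonal, and $G^2$ is smooth. The functions $g_x=\log G(x,\cdot)$ are determined by
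\begin{equation}\label{equ_green}
\int_Xg_x\,dd^cf=f(x)-\int_Xf\mu\quad\text{for all }f\in C^\infty(X),\qquad\int_Xg_x\,\mu=0.
\end{equation}
In particular, $dd^cg_x=-\mu$ on $X\setminus\{x\}$.

Finally, $H(X)=\int_J\log\|\theta\|\,\frac{\nu^g}{g!}$, where for $z=a+\Omega b$ with $a,b\in\mathbb{R}^g$ one sets
$$\|\theta\|(z)=(\det Y)^{1/4}e^{-\pi\,{}^tbYb}\Bigl|\sum_{m\in\mathbb{Z}^g}e^{\pi i\,{}^tm\Omega m+2\pi i\,{}^tmz}\Bigr|.$$
This invariant matters to us only because it appears in Corollary \ref{cor_wilms}, and we only need its well-known sign. Parseval's identity in the variable $a$ gives
$$\int_J\|\theta\|^2\,\frac{\nu^g}{g!}=(\det Y)^{1/2}\int_{[0,1]^g}\sum_{m\in\mathbb{Z}^g}e^{-2\pi\,{}^t(m+b)Y(m+b)}\,db=2^{-g/2}.$$
Hence, by Jensen's inequality,
\begin{equation}\label{equ_H}
H(X)\le-\tfrac g4\log2<0.
\end{equation}

\section{Smooth majorants}\label{sec_majorants}
In this section we bound $\sum_{j<k}g(x_j,x_k)$ without choosing coordinates. Fix pairwise different points $x_1,\dots,x_n\in X$ and put $v=\sum_{j=1}^ng_{x_j}$.

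\begin{Lem}\label{lem_majorant}
Let $u\colon X\to\mathbb{R}$ be smooth with $u\ge v$ and $dd^cu+n\mu\ge0$. Then
$$\sum_{j=1}^nu(x_j)\le2n\int_Xu\,\mu.$$
\end{Lem}
\begin{proof}
We have
$$\sum_{j=1}^nu(x_j)-n\int_Xu\,\mu=\int_Xv\,(dd^cu+n\mu)\le\int_Xu\,(dd^cu+n\mu)\le n\int_Xu\,\mu.$$
The first step is (\ref{equ_green}), and the second uses the two hypotheses. The third holds because $\int_Xu\,dd^cu=-\frac i\pi\int_X\partial u\wedge\overline\partial u\le0$ by Stokes' theorem.
\end{proof}

\begin{Pro}\label{pro_intrinsic}
Suppose that $K>0$ satisfies
\begin{equation}\label{equ_K}
\mu\bigl(\{G(x,\cdot)^2<t\}\bigr)\le Kt\qquad\text{for all }x\in X\text{ and }t>0.
\end{equation}
Then
$$\sum_{j<k}g(x_j,x_k)\le\frac n4\bigl(\log(\pi Kn)+1\bigr).$$
\end{Pro}
\begin{proof}
For $\epsilon>0$ let $\chi(s)=\frac14\log(e^{4s}+\epsilon^2)$. Then $\chi(s)\ge s$, and $\chi'(s)=(1+\epsilon^2e^{-4s})^{-1}$ is increasing and at most $1$. The function
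$$u_j=\tfrac14\log\bigl(G(x_j,\cdot)^4+\epsilon^2\bigr)$$
is smooth on $X$ and equals $\chi(g_{x_j})$ away from $x_j$. There we have $u_j\ge g_{x_j}$ and
$$dd^cu_j=\chi''(g_{x_j})\,\tfrac i\pi\,\partial g_{x_j}\wedge\overline\partial g_{x_j}-\chi'(g_{x_j})\,\mu\ge-\mu.$$
By continuity, $dd^cu_j\ge-\mu$ at $x_j$ as well. So Lemma \ref{lem_majorant} applies to $u=\sum_ju_j$. As $u_j(x_j)=\frac12\log\epsilon$ and $u_j(x_k)\ge g(x_j,x_k)$ for $k\ne j$, it yields
\begin{equation}\label{equ_epsilon}
2\sum_{j<k}g(x_j,x_k)+\frac n2\log\epsilon\le2n\sum_{j=1}^n\int_Xu_j\,\mu.
\end{equation}
Now $\int_Xg_{x_j}\mu=0$, and $\log(1+\epsilon^2/s^2)=\int_s^\infty\frac{2\epsilon^2\,dt}{t(t^2+\epsilon^2)}$ for $s>0$. Therefore Fubini's theorem and (\ref{equ_K}) give
\begin{align*}
4\int_Xu_j\,\mu&=\int_X\log\Bigl(1+\frac{\epsilon^2}{G(x_j,\cdot)^4}\Bigr)\mu=\int_0^\infty\mu\bigl(\{G(x_j,\cdot)^2<t\}\bigr)\frac{2\epsilon^2\,dt}{t(t^2+\epsilon^2)}\\
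&\le K\int_0^\infty\frac{2\epsilon^2\,dt}{t^2+\epsilon^2}=\pi K\epsilon.
\end{align*}
For $\epsilon=1/(\pi Kn)$ the right-hand side of (\ref{equ_epsilon}) is thus at most $n/2$, which proves the proposition.
\end{proof}

\section{The bound in local coordinates}\label{sec_bound}
It remains to express $K$ by the constants of Theorem \ref{thm_main}. We may assume $C_0<\infty$, since otherwise there is nothing to prove.

\begin{Lem}\label{lem_volume}
Condition (\ref{equ_K}) holds with $K=e^{2C_0}\max\{2\pi C_1,r^{-2}\}$.
\end{Lem}
\begin{proof}
Given $x\in X$, choose $\alpha$ with $x\in z_\alpha^{-1}(\mathbb{D}_{r_1})$ and put $z=z_\alpha-z_\alpha(x)$. The disc $D=\{|z|<r\}$ is relatively compact in $U_\alpha$, and $G(x,\cdot)\ge e^{-C_0}|z|$ on $U_\alpha$. On $X\setminus\{x\}$ the function $g_x$ has no local minimum, because $dd^cg_x=-\mu<0$. Its minimum on the compact set $X\setminus D$ is therefore attained on $\partial D$. Hence $G(x,\cdot)\ge e^{-C_0}r$ outside $D$.

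If $t\le e^{-2C_0}r^2$, it follows that $\{G(x,\cdot)^2<t\}$ lies in the disc $\{|z|^2<e^{2C_0}t\}\subseteq D$, whose measure is at most $2\pi C_1e^{2C_0}t\le Kt$. If $t>e^{-2C_0}r^2$, then $Kt>1=\mu(X)$.
\end{proof}

Inserting this value of $K$ into Proposition \ref{pro_intrinsic} proves Theorem \ref{thm_main}.

\begin{proof}[Proof of Corollary \ref{cor_wilms}]
We have $C_2\le C_1$ and $2\pi C_2r^2\le\mu(U_\alpha)\le1$, so that $\max\{2\pi C_1,r^{-2}\}\le r^{-2}C_1/C_2$. Theorem \ref{thm_main} gives
$$\frac1n\sum_{j<k}g(x_j,x_k)\le\frac14\log\frac{\pi C_1}{C_2}+\frac14(\log n+1)+\frac12(C_0-\log r).$$
Since $\log s\le s/2$ for $s>0$, the first term is at most
$$\frac{\pi C_1}{8C_2}\le\frac{C_1e^{4C_0}}{2C_2}(\log n+1).$$
The second term is at most $\log n+1$. The third is at most $C_0-\log r$, as $C_0\ge0$ and $r\le1$. The remaining part $\frac32g\log g+3-\frac{g+1}gH(X)$ of the asserted bound is positive by (\ref{equ_H}).
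\end{proof}

\begin{Rem}
The coefficient $\frac14$ of $n\log n$ in Theorem \ref{thm_main} cannot be lowered. This follows from a known formula for torsion points, compare \cite{dJ05}. On an elliptic curve $X$ we have $\sum_{P\in X[N]}g(y,P)=g(Ny,0)$, since both sides have the same $dd^c$ and mean zero. Subtracting $g(y,0)$ and letting $y\to0$ gives $\sum_{P\in X[N]\setminus\{0\}}g(0,P)=\log N$. By translation invariance, the $n=N^2$ points of $X[N]$ satisfy $\sum_{j<k}g(x_j,x_k)=\frac14n\log n$.
\end{Rem}

\end{document}
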